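# The Second-Order Rate of Strong Coordination and of Wyner's Common Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\sqrt n$ term in the resources needed for strong coordination in the two-node network with limited common randomness, and for Wyner's distributed source simulation. The result holds for every joint distribution on finite alphabets, with no assumption of full support, smoothness or uniqueness of the optimal auxiliary variable. The limiting variational distance is the value of a linear program over measures on a finite-dimensional space. For the doubly symmetric binary source, the answer is not a normal approximation for any choice of dispersion, and it is strictly better than the soft-covering bound. The converse rests on a central limit theorem for the joint type of two independent sequences with memory.

## I. Introduction

Strong coordination asks the nodes of a network to produce actions whose joint law is close in variational distance to a prescribed i.i.d. law [1]. For two nodes, Cuff [2] found the optimal tradeoff between communication and common randomness. Its endpoints involve the mutual information and Wyner's common information [3]. Bloch, Luzzi and Kliewer [4] reached part of this region with polar codes, and Chou, Bloch and Kliewer [5] reached all of it. These results concern infinite block length. They do not say how close to the boundary a code of length $n$ can operate.

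Second-order answers are known for channel resolvability, under conditions on the channel [6], and for channel simulation with unlimited common randomness [7], [8]. When common randomness is limited, the rates involve an auxiliary variable subject to a Markov constraint, and less is known. Yu and Tan [9] proved an exponential strong converse for Wyner's problem. Cervia, Oechtering and Skoglund [10] gave bounds for the two-node network in the form of a normal approximation. The obstacle is familiar from source coding. The second-order region of the Gray–Wyner network, which has no Markov constraint, was found by Watanabe [11], whereas for coding with side information the bounds of [12], [13] do not match in general.

In this paper we find the exact second-order term for Wyner's problem, and for strong coordination at every point of the tradeoff with communication rate above $I(X;Y)$ (Theorem 1). The joint type of the actions fluctuates at scale $\sqrt n$, and this fluctuation has two parts. A code can place the first part at will. The second part comes from the product of the two nodes' local randomness, and we prove that it is Gaussian for *every* near-optimal code. The design problem is therefore to cover one Gaussian measure by truncated translates of others. For a binary symmetric source, the effective dispersion takes different values as the distance tends to 0 and to 1 (Proposition 2).

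Several ideas have precedents. The deviation of the type is used as a design variable in [13]. That little communication cannot concentrate an inner product is the gap-Hamming phenomenon [14]. Our limit theorem adapts the method of typical projections [15], [16], and our partition lemma is in the spirit of the measure decompositions in [17], [18].

Section II fixes notation. Section III proves the limit theorem. Section IV states and proves the main result, and Section V discusses two examples.

## II. Notation and Preliminaries

Logarithms are natural and $\|\cdot\|$ is the $\ell^1$ norm. The variational distance is $\mathbb V(P,Q)=\frac12\|P-Q\|$. For finite measures, $|P\wedge Q|$ is the mass of their minimum, which equals $1-\mathbb V(P,Q)$ for probability measures. The standard Gaussian tail is $\bar\Phi$.

We view distributions as vectors, write $e_x$ for the point mass at $x$, and set $\Sigma_p=\operatorname{diag}(p)-pp^{\mathsf T}$. If $X^n\sim P$ and $Y^n\sim Q$, their marginals are denoted by $p_i$ and $q_i$, and
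$$\hat X_i=e_{X_i}-p_i,\qquad \hat Y_i=e_{Y_i}-q_i,\qquad T=\sum_i e_{X_i}\otimes e_{Y_i}.$$
Thus $T$ is the unnormalized joint type.

The total correlation is $\mathrm{TC}(P)=\sum_iH(p_i)-H(P)=D(P\|\prod_ip_i)$. For any discrete $F$ we have $\sum_iH(X_i|F)\ge H(X^n|F)\ge H(X^n)-H(F)$. Hence
$$\sum_iI(X_i;F)\le \mathrm{TC}(P)+H(F),\qquad \mathbb E\,\mathrm{TC}\big(P(\cdot|F)\big)\le \mathrm{TC}(P)+H(F).\tag{1}$$
We also use the standard consequence of data processing
$$Q(E)\le\frac{D(Q\|Q_0)+\log2}{\log(1/Q_0(E))},\tag{2}$$
and the following concentration inequality.

**Lemma 1** ([19, Theorem 6.7]). *Let $Y_1,\dots,Y_n$ be independent and let $f$ be a real function. Suppose that $\sum_k\max_{y'}|f(y)-f(y')|^2\le v$ for every $y$, where the $k$th maximum is over the $y'$ that differ from $y$ only in position $k$. Then $\mathbb P(|f-\mathbb Ef|>u)\le2e^{-u^2/(2v)}$.*

## III. Joint Types of Independent Sequences

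### A. Regular distributions

Let $A\ge1$. We call a distribution $P$ on $\mathcal X^n$ *$A$-regular* if $\sum_iI(X_i;1_E)\le A$ for every $E\subset\mathcal X^n$. Every distribution becomes regular once a short message is revealed.

**Lemma 2.** *For every $P$ and $A>1$ there is a function $F$ of $X^n$ such that $H(F)\le\mathrm{TC}(P)/(A-1)$ and every conditional law $P(\cdot|F=f)$ is $A$-regular.*

*Proof.* Choose the partition $F$ of $\mathcal X^n$ that maximizes $\sum_iI(X_i;F)-AH(F)$. Splitting one cell by an event $E$ cannot increase this quantity. Within that cell, therefore, $\sum_iI(X_i;1_E)\le AH(1_E)\le A$. The trivial partition has value zero, so (1) gives $AH(F)\le\mathrm{TC}(P)+H(F)$. ∎

**Lemma 3.** *Let $P$ be $A$-regular.*

*(a) For every complex function $\varphi$ with $|\varphi|\le1$, $\ \sum_i\|\mathbb E[\hat X_i\varphi(X^n)]\|^2\le32A$.*

*(b) For real functions $\varphi_i$ with $|\varphi_i|\le1$, $\ \mathbb E\big|\sum_i(\varphi_i(X_i)-\mathbb E\varphi_i(X_i))\big|\le\sqrt{32nA}$.*

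*(c) For sets $B_i\subset\mathcal X$, $\ \mathbb P(X_i\notin B_i\text{ for all }i)\,\sum_ip_i(B_i)\le A$.*

*Proof.* Let $p_i^E$ be the law of $X_i$ given $E$. Then $I(X_i;1_E)\ge P(E)D(p_i^E\|p_i)$ and $\mathbb E[\hat X_i1_E]=P(E)(p_i^E-p_i)$. By Pinsker's inequality, the sum in (a) is at most $2A$ when $\varphi=1_E$. Its square root is a seminorm in $\varphi$, so the same bound holds for $[0,1]$-valued $\varphi$. A complex $\varphi$ is a combination of four such functions with unimodular coefficients, which proves (a).

For (b), apply (a) to the sign of the centered sum and use Cauchy–Schwarz. For (c), let $E$ be the stated event and note that $D(p_i^E\|p_i)\ge-\log(1-p_i(B_i))\ge p_i(B_i)$. ∎

### B. A central limit theorem

**Proposition 1.** *Let $X^n\sim P$ and $Y^n\sim Q$ be independent. Suppose that $P$ is $A$-regular and $A(1+\mathrm{TC}(Q))=o(n)$. Put*
$$\zeta=\frac1{\sqrt n}\sum_i\hat X_i\otimes\hat Y_i,\qquad\Sigma=\frac1n\sum_i\Sigma_{p_i}\otimes\Sigma_{q_i}.$$
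*Then for every fixed real matrix $\theta$,*
$$\mathbb E\,\Big|\,\mathbb E\big[e^{\mathrm i\langle\theta,\zeta\rangle}\,\big|\,Y^n\big]-e^{-\langle\theta,\Sigma\theta\rangle/2}\Big|\to0 .$$
*The convergence is uniform over all $P,Q$ that satisfy a given bound on $A(1+\mathrm{TC}(Q))$.*

*Proof.* For $y\in\mathcal Y^n$ define
$$\varphi_y(X^n)=\exp\Big(\frac{\mathrm i}{\sqrt n}\sum_i\hat X_i^{\mathsf T}\theta(e_{y_i}-q_i)\Big),\qquad f(y)=\mathbb E\varphi_y(X^n).$$
Changing $y_k$ adds to the phase a linear form in $\hat X_k$ of size $O(n^{-1/2})$. So $f$ changes by at most $O(n^{-1/2})\|\mathbb E[\hat X_k\varphi_y]\|+O(1/n)$. By Lemma 3(a), the squares of these changes sum to $O(A/n)$ for every $y$.

Let $Q_0=\prod_iq_i$. Lemma 1, applied to the real and imaginary parts, gives
$$Q_0\big(|f-\mathbb E_{Q_0}f|>u\big)\le4e^{-c_0u^2n/A}$$
for a constant $c_0>0$. By (2), the same event has vanishing probability under $Q$ for each fixed $u>0$.

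It remains to compute the mean. Averaging first over the independent $Y_i$ and expanding each factor to second order gives
$$\mathbb E_{Q_0}f=\mathbb E\exp\Big(-\frac1{2n}\sum_i\hat X_i^{\mathsf T}\theta\,\Sigma_{q_i}\theta^{\mathsf T}\hat X_i\Big)+O(n^{-1/2}).$$
The exponent has mean $-\langle\theta,\Sigma\theta\rangle/2$. By Lemma 3(b), its mean absolute deviation is $O(\sqrt{A/n})=o(1)$. ∎

## IV. Second-Order Rates for Strong Coordination

### A. Strong coordination for a two-node network

Let $\pi$ be a distribution on a finite set $\mathcal X\times\mathcal Y$, with positive marginals and dependent coordinates. Its support is $\mathcal S$. We consider two problems.

* **Coordination.** Nature draws $X^n\sim\pi_X^n$. The nodes share an independent $K$, uniform on $N_0$ values. The first node draws a message $M\in\{1,\dots,N\}$ given $(X^n,K)$. The second draws $Y^n$ given $(M,K)$.
* **Simulation.** A variable $M$ is uniform on $N$ values, and the nodes draw $X^n$ and $Y^n$ independently given $M$. Here we set $N_0=1$ and take $K$ constant.

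In either problem, $\Delta_n$ is the least value of $\mathbb V(P_{X^nY^n},\pi^n)$ over codes of the given sizes.

Let $\iota=-\log\pi$ on $\mathcal S$ and $\iota=0$ elsewhere. For distributions $p$ on $\mathcal X$ and $q$ on $\mathcal Y$, set
$$d_1(p)=D(p\|\pi_X),\qquad d_2(p,q)=\langle\iota,p\otimes q\rangle-H(p)-H(q).$$
The pair $(p,q)$ is *admissible* if $p\otimes q$ is supported in $\mathcal S$, and then $d_2=D(p\otimes q\|\pi)$. For a distribution $\varpi$ on $\mathcal S$, define
$$\Gamma(\varpi,r)=\min\Big\{\int d_2\,d\lambda:\ \int p\otimes q\,d\lambda=\varpi,\ \int d_1\,d\lambda\le r\Big\},\tag{3}$$
where $\lambda$ ranges over probability measures on admissible pairs.

Such a $\lambda$ describes an auxiliary variable $V$ with $X-V-Y$, so that $\Gamma(\pi,R)=\min\{I(XY;V):I(X;V)\le R\}$. Cuff's region [2] is $R+R_0\ge\Gamma(\pi,R)$, and Wyner's common information is $C_{\rm W}=\Gamma(\pi,\infty)$.

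For coordination, fix a rate $R$ with $I(X;Y)<R\le C_{\rm W}$. For simulation, fix any $R>\max_pd_1(p)$, which makes the second constraint in (3) vacuous. Write $\Gamma_0=\Gamma(\pi,R)$.

### B. Main result

Let $\mathbb T=\{t\in\mathbb R^{\mathcal S}:\sum t=0\}$, with vectors extended by zero outside $\mathcal S$. Let $t_X$ be the vector of row sums of $t$. Let $\mathcal N$ be the centered Gaussian measure on $\mathbb T$ with covariance $\Sigma_\pi$. It is the limit law of $(T-n\pi)/\sqrt n$ under $\pi^n$.

The function $\Gamma$ is convex and nonincreasing in $r$. The choice $V=Y$ shows that it is finite near $(\pi,R)$. It therefore has a finite directional derivative [20, Theorem 23.4]:
$$c(a,\ell)=\lim_{h\downarrow0}\frac{\Gamma(\pi+ha,R+h\ell)-\Gamma_0}{h}=\max_{(j,\gamma)}\big(\langle j,a\rangle-\gamma\ell\big).\tag{4}$$
The maximum is over a nonempty compact set of pairs with $j\in\mathbb T$ and $\gamma\ge0$, which we call *subgradients*. For simulation, $\gamma=0$ and $\ell$ plays no role.

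Let $\Lambda$ be the set of minimizers in (3) at $(\pi,R)$, and put
$$\Sigma(\lambda)=\int\Sigma_p\otimes\Sigma_q\,d\lambda,\qquad\mathfrak S=\{\Sigma(\lambda):\lambda\in\Lambda\}.$$
The set $\mathfrak S$ is compact. A Gaussian vector with covariance in $\mathfrak S$ lies in $\mathbb T$ and has zero row and column sums.

A *design* is a random pair $(a,\Sigma)\in\mathbb T\times\mathfrak S$. For coordination we require in addition that $a_X$ have the law of $t_X$ under $\mathcal N$. Given $(a,\Sigma)$, let $\xi$ be centered Gaussian with covariance $\Sigma$. Define
$$\nu(B)=\mathbb P\big(a+\xi\in B,\ \ c(a,\ell)+\langle\iota,\xi\rangle\le L\big),\qquad\Psi(\ell,L)=\sup_{\text{designs}}|\nu\wedge\mathcal N|.\tag{5}$$
Here $a$ is the part of the type deviation chosen by the code, and $\xi$ is the part it cannot control. The inequality in (5) says that there are enough codewords to cover the resulting type.

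**Theorem 1.** *Suppose that*
$$\log(NN_0)=n\Gamma_0+L\sqrt n+o(\sqrt n)$$
*and, for coordination, that $\log N=nR+\ell\sqrt n+o(\sqrt n)$. Then*
$$\sup_{L'<L}\Psi(\ell,L')\le\liminf_n(1-\Delta_n)\le\limsup_n(1-\Delta_n)\le\Psi(\ell,L).$$
*The upper bound also holds for smaller $N$ and $NN_0$.*

Since $\Psi$ is monotone in $L$, we have $\Delta_n\to1-\Psi(\ell,L)$ for all but countably many $L$.

**Corollary 1.** *For $0<\epsilon<1$, the number $L_\epsilon=\inf\{L:\Psi(\ell,L)\ge1-\epsilon\}$ is finite. For all but countably many $\epsilon$, the smallest simulation code with distance at most $\epsilon$ has*
$$\log N=nC_{\rm W}+L_\epsilon\sqrt n+o(\sqrt n).$$
*For coordination with $R<C_{\rm W}$ and $N$ as in Theorem 1, the least sufficient $N_0$ likewise satisfies $\log(NN_0)=n\Gamma_0+L_\epsilon\sqrt n+o(\sqrt n)$.*

*Proof.* Fix $\lambda\in\Lambda$. Draw $(p,q)\sim\lambda$ and then $(X,Y)\sim p\otimes q$. The vector $(e_X-p)\otimes(e_Y-q)$ has covariance $\Sigma(\lambda)$ and is uncorrelated with its difference from $e_X\otimes e_Y$. Hence $\Sigma_\pi\succeq\Sigma(\lambda)$. The design with $\Sigma=\Sigma(\lambda)$ and $a$ centered Gaussian of covariance $\Sigma_\pi-\Sigma(\lambda)$ has $a+\xi\sim\mathcal N$. So $\Psi\to1$ as $L\to\infty$.

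For any subgradient, the inequality in (5) implies $\langle j,a+\xi\rangle+\langle\iota-j,\xi\rangle\le L+\gamma\ell$. One of the two terms is then at most $(L+\gamma\ell)/2$, and so $\Psi\to0$ as $L\to-\infty$.

Finally, $L_\epsilon=\inf\{L:\Psi(\ell,L)>1-\epsilon\}$ for all but countably many $\epsilon$. For these $\epsilon$, Theorem 1 gives the expansions. ∎

### C. Coding scheme

We prove the lower bound in Theorem 1. Fix a design and numbers $\ell'<\ell$, $L'<L$, and let $\nu$ be the measure (5) for $(\ell',L')$. It suffices to show that $\liminf(1-\Delta_n)\ge|\nu\wedge\mathcal N|$, because (4) gives $c(a,\ell')\le c(a,\ell)+O(\ell-\ell')$ uniformly in $a$.

Fix a small $h>0$. Put $b=\lfloor h\sqrt n\rfloor$, $n_1=|\mathcal S|^2b$ and $n_0=n-n_1$. A random codeword $V$ specifies a subset of $\mathcal X^n$ and a subset of $\mathcal Y^n$, with uniform distributions $P_V$ and $Q_V$. It is built in three steps.

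**Main block.** First take $(a,\Sigma)$ fixed, with $\Sigma=\Sigma(\lambda)$ and $\lambda\in\Lambda$. Let $\lambda'$ attain $\Gamma(\pi+n^{-1/4}a,\,R+n^{-1/4}\ell')$, and set $\lambda_n=(1-n^{-1/4})\lambda+n^{-1/4}\lambda'$. Then $\Sigma(\lambda_n)\to\Sigma$ and
$$\int p\otimes q\,d\lambda_n=\pi+\frac a{\sqrt n},\quad\int d_1\,d\lambda_n\le R+\frac{\ell'}{\sqrt n},\quad\int d_2\,d\lambda_n=\Gamma_0+\frac{c(a,\ell')+o(1)}{\sqrt n}.$$
By Carathéodory's theorem we may preserve these four integrals and assume that $\lambda_n$ has a bounded number of atoms $(p_w,q_w)$.

Split $n_0$ positions into groups of sizes $n_w=n_0\lambda_n(w)+O(1)$. On group $w$, fix types within $O(1/n_w)$ of $p_w$ and $q_w$, without enlarging their supports. Let the two sequences be independent and uniform among those with these types, and let $T_0$ be their joint type.

Both laws have total correlation $O(\log n)$, so they are $O(\log n)$-regular by (1). Within each group the $\hat X_i$ sum to zero, as do the $\hat Y_i$. Hence $T_0-\mathbb ET_0=\sum_i\hat X_i\otimes\hat Y_i$. By Proposition 1, $\xi_n=(T_0-\mathbb ET_0)/\sqrt n$ converges in law to a centered Gaussian with covariance $\Sigma$. Moreover $\mathbb ET_0=n_0\pi+\sqrt n\,a+O(1)$.

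Now draw $(a,\Sigma)$ from finitely supported laws that converge weakly to the design. We let them change slowly enough with $n$ that all the error terms above are uniformly negligible. Then $(a,\Sigma,\xi_n)$ converges in law to the triple $(a,\Sigma,\xi)$ in (5).

**Padding.** Fix $s_0\in\mathcal S$. For $s\ne s_0$, draw independent integers $B_s$, uniform on $[(|\mathcal S|-1)b,(|\mathcal S|+1)b]$, and put $B_{s_0}=n_1-\sum_{s\neq s_0}B_s\ge0$. The remaining $n_1$ positions carry fixed symbols, with the pair $s$ occurring $B_s$ times. The joint type of the whole block is $T=T_0+B$.

**Permutation.** Apply one uniformly random permutation to the positions of both sequences.

The variable $V$ records all the random choices that define the two sets. Let $E$ be the event $c(a,\ell')+\langle\iota,\xi_n\rangle\le(L+L')/2$, which is determined by $(V,X^n,Y^n)$. Put $\bar\nu(x,y)=\mathbb P(E,X^n=x,Y^n=y)$.

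**Lemma 4.** *We have $|\bar\nu\wedge\pi^n|\ge|\nu\wedge\mathcal N|-O(h)-o(1)$. For coordination, also $\mathbb V(\mathbb EP_V,\pi_X^n)\le O(h)+o(1)$.*

*Proof.* All these measures are invariant under permutations, so it suffices to compare the laws of types. Let $T^\circ$ be multinomial with parameters $(n_0,\pi)$, independent of $B$. We use two facts.

1. For an integer vector $v\in\mathbb T$, the laws of $B$ and $B+v$ are within distance $\|v\|/(2b+1)$.
2. The law of $T^\circ+B$ is within $O(h)+o(1)$ of the multinomial law with parameters $(n,\pi)$. This follows from the local limit theorem, since $\|B-n_1\pi\|=O(h\sqrt n)$.

Couple $(a,\Sigma,\xi)$ with $t\sim\mathcal N$ so that, with probability at least $|\nu\wedge\mathcal N|$, both $a+\xi=t$ and $c(a,\ell')+\langle\iota,\xi\rangle\le L'$ hold. Weak convergence lifts this to a coupling of the main block with $T^\circ$. Under it, with probability at least $|\nu\wedge\mathcal N|-o(1)$, the event $E$ holds and $\|T_0-T^\circ\|=o(\sqrt n)$. By the first fact, we can couple the two paddings to cancel this difference, except with probability $o(1)$. The second fact then proves the first claim.

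For coordination, the centered and scaled row sums of $T_0$ and $T^\circ$ have the same limit law. We couple them to differ by $o(\sqrt n)$. This difference is the row-sum vector of an integer vector in $\mathbb T$ of the same norm, so the same two facts apply. ∎

A type class has size within a polynomial factor of the exponential of its entropy. Thus, on the supports of $P_V$ and $Q_V$,
$$\log\frac{P_V(x)}{\pi_X^n(x)}\le nR+\sqrt n\,\big(\ell'+O(h)+o(1)\big),$$
$$\log\frac{P_V(x)Q_V(y)}{\pi^n(x,y)}\le n\Gamma_0+\sqrt n\,\big(c(a,\ell')+\langle\iota,\xi_n\rangle+O(h)+o(1)\big).$$
For small $h$ and large $n$, it follows that $1_EP_VQ_V\le NN_0\,\pi^n/n$. For coordination, also $P_V\le N\pi_X^n/n$.

Draw $NN_0$ independent codewords $V_{mk}$, and let $\hat\nu$ be the average of $1_EP_VQ_V$ over them. At each point, $\hat\nu$ has mean $\bar\nu$ and variance at most $\pi^n\bar\nu/n$. Cauchy–Schwarz gives $\mathbb E\|\hat\nu-\bar\nu\|\le n^{-1/2}$. This is the usual soft-covering estimate [2].

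Choosing a codeword uniformly and drawing from $P_V\otimes Q_V$ yields a law that dominates $\hat\nu$. This is the simulation code, and its expected overlap with $\pi^n$ is at least $|\bar\nu\wedge\pi^n|-n^{-1/2}$.

For coordination, put $\hat P_k=N^{-1}\sum_mP_{V_{mk}}$. The same variance estimate gives $\mathbb E\|\hat P_k-\mathbb EP_V\|\le n^{-1/2}$. Given $(x,k)$, the first node selects $m$ with probability proportional to $P_{V_{mk}}(x)$, or arbitrarily if these all vanish. The second node draws from $Q_{V_{mk}}$. The resulting law differs from that of the uniformly chosen codeword by at most the average over $k$ of $\mathbb V(\hat P_k,\pi_X^n)$.

In both problems, Lemma 4 shows that some codebook has $1-\mathbb V\ge|\nu\wedge\mathcal N|-O(h)-o(1)$. Letting $h\to0$ proves the lower bound.

### D. Proof of the converse

We split an arbitrary code into pieces to which Proposition 1 applies, at a cost of $o(\sqrt n)$ nats. We first need a dual inequality that tolerates a little mass outside $\mathcal S$. Let $\psi(m)=m\log(e/m)$, which is concave and increasing on $[0,1]$.

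**Lemma 5.** *For each subgradient $(j,\gamma)$ there is a constant $C$ such that, for all $p$ and $q$,*
$$g(p,q):=d_2(p,q)+\gamma(d_1(p)-R)-\Gamma_0-\langle j,p\otimes q-\pi\rangle\ \ge\ -C\psi(m),$$
*where $m=(p\otimes q)(\mathcal S^c)$.*

*Proof.* On admissible pairs $g\ge0$, because $d_2(p,q)\ge\Gamma(p\otimes q,d_1(p))$. By compactness it suffices to prove the bound near each pair $(p_0,q_0)$. This is immediate unless $(p_0,q_0)$ is admissible and $g(p_0,q_0)=0$.

In that case, $\operatorname{supp}p_0\times\operatorname{supp}q_0$ is a maximal rectangle in $\mathcal S$. Otherwise we could move a small mass $u$ to a new symbol and stay admissible. This would lower $g$ by at least $u\log(1/u)-O(u)$ and make it negative.

So every symbol outside one support forms a pair outside $\mathcal S$ with some symbol of the other support. Near $(p_0,q_0)$, the masses of $p$ and $q$ outside the two supports are therefore $O(m)$. Conditioning $p$ and $q$ on these supports gives an admissible pair and changes $g$ by $O(\psi(m))$. ∎

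Consider any sequence of codes of the stated sizes or smaller, and let $\mathbb P$ be the induced law. Enlarge the probability space by an event $\Omega$ whose probability, given all the code variables, is $\min\{1,\pi^n(X^n,Y^n)/\mathbb P(X^n,Y^n)\}$. Then
$$\mathbb P(\Omega)=1-\mathbb V(P_{X^nY^n},\pi^n),\qquad\mathbb P(\Omega,X^n=x,Y^n=y)\le\pi^n(x,y).\tag{6}$$
We say that a statement holds *typically on $\Omega$* if the probability that $\Omega$ occurs and the statement fails tends to zero.

Start from $Z=(K,M)$, given which $X^n$ and $Y^n$ are independent. An *announcement* appends to $Z$ a function of $(Z,X^n)$ or a function of $(Z,Y^n)$. It preserves conditional independence and leaves the conditional law of the other sequence unchanged.

We first announce the type of $X^n$ and the integers $\lceil-\log\mathbb P(X^n|K,M)\rceil$ and $\lceil-\log\mathbb P(Y^n|K,M)\rceil$. These integers are nonnegative with mean $O(n)$, so the three announcements have entropy $O(\log n)$. From then on, the conditional laws $P_Z$ and $Q_Z$ are constant on their supports up to a factor $e$.

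For the current $Z$, let $p_i,q_i$ be the marginals of $P_Z,Q_Z$. Set
$$\varpi=\frac1n\sum_ip_i\otimes q_i,\qquad m=\varpi(\mathcal S^c),\qquad\tau=\mathrm{TC}(P_Z)+\mathrm{TC}(Q_Z).$$

**Lemma 6.** *Suppose that $H(Z|K,M)=O(n^{0.48})$. Then, typically on $\Omega$,*
$$\sum_id_2(p_i,q_i)+\tau+\langle\iota,T-n\varpi\rangle\le n\Gamma_0+L\sqrt n+o(\sqrt n),\tag{7}$$
*and, for coordination,*
$$\sum_id_1(p_i)\le nR+\ell\sqrt n+o(\sqrt n).\tag{8}$$
*Consequently, for each subgradient, typically on $\Omega$,*
$$\tau+n\langle j,\varpi-\pi\rangle+\langle\iota,T-n\varpi\rangle\le(L+\gamma\ell)\sqrt n+o(\sqrt n)+Cn\psi(m).\tag{9}$$

*Proof.* By Markov's inequality, $-\log\mathbb P(Z|K,M)\le n^{0.49}$ with probability $1-o(1)$. By counting, $\mathbb P(K,M)\ge1/(nNN_0)$ and $\mathbb P(M|K)\ge1/(nN)$ with probability $1-o(1)$. By the definition of $\Omega$, typically on $\Omega$ we have $\mathbb P(X^n,Y^n)\le n\pi^n(X^n,Y^n)$.

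Since $P_Z(X^n)Q_Z(Y^n)\le\mathbb P(X^n,Y^n)/\mathbb P(Z)$ and both conditional laws are nearly flat, we obtain
$$\langle\iota,T\rangle-H(P_Z)-H(Q_Z)\le\log(NN_0)+O(n^{0.49}).$$
The left side equals the left side of (7).

For coordination, $P_Z(X^n)\le\pi_X^n(X^n)/\mathbb P(Z|K)$, because $X^n$ is independent of $K$. As $Z$ fixes the type of $X^n$, this gives $\sum_id_1(p_i)+\mathrm{TC}(P_Z)\le\log N+O(n^{0.49})$, and hence (8).

Add $\gamma$ times (8) to (7), apply Lemma 5 at each position, and use the concavity of $\psi$. This gives (9). ∎

Inequality (9) makes $\tau$ small once $T$ is concentrated. In turn, a small $\tau$ makes it cheap to concentrate $T$ further. We alternate between the two.

A *round* has parameters $(\tau_0,A)$. Call the value of $Z$ at its start *live* if $\tau\le\tau_0$, and let $q_i^\circ$ be the marginals of $Q_Z$ at that time. The round makes three announcements:

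1. The matrix $\sum_ie_{X_i}\otimes q_i^\circ$, rounded entrywise to integers.
2. If the starting value is live, the function of Lemma 2 for the current law of $X^n$.
3. The matrix $\sum_ip_i\otimes e_{Y_i}$, rounded in the same way, where $p_i$ are the marginals after step 2.

By (1) and Lemma 2, a round has entropy at most $(\tau_0+O(\log n))/(A-1)+O(\log n)$. We perform three rounds, with parameters
$$\big(n\log(|\mathcal X||\mathcal Y|),\ n^{0.52}\big),\qquad\big(n^{0.78},\ n^{0.3}\big),\qquad\big(n^{0.67},\ n^{0.2}\big).$$
Their total entropy is $O(n^{0.48})$, so Lemma 6 applies after each of them.

**Lemma 7.** *Typically on $\Omega$, all three rounds start from live values, and $nm\le n^{0.22}$ after the third.*

*Proof.* The first round always starts live. After a live round, the law of $X^n$ given $(Z,Y^n)$ is $A$-regular. By step 3,
$$\mathbb E[T|Z,Y^n]=\sum_ip_i\otimes e_{Y_i}=n\varpi+O(1).$$
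Lemma 3(b) and Markov's inequality give $\|T-n\varpi\|\le n^{0.01}\sqrt{nA}$, except with probability $o(1)$.

On $\Omega$, no pair $(X_i,Y_i)$ lies outside $\mathcal S$. Lemma 3(c) with $B_i=\{x:(x,Y_i)\notin\mathcal S\}$ therefore gives $nm\le n^{0.01}A+O(1)$ typically on $\Omega$. By (6), also $\|T-n\pi\|\le n^{0.51}$ typically on $\Omega$.

Inserting these bounds in (9) yields
$$\tau=O\big(n^{0.01}\sqrt{nA}+n^{0.01}A\log n\big).$$
This is $O(n^{0.77})$ after the first round and $O(n^{0.66})$ after the second, so the next round starts live. In the third round $A=n^{0.2}$, which gives the bound on $nm$. ∎

From now on $Z$ is the final variable. Put
$$a_n=\sqrt n(\varpi-\pi),\qquad\xi_n=\frac{T-n\varpi}{\sqrt n},\qquad\lambda_n=\frac1n\sum_i\delta_{(p_i,q_i)},\qquad\Sigma_n=\Sigma(\lambda_n).$$
Of these, $a_n$, $\lambda_n$ and $\Sigma_n$ are functions of $Z$. Let $G_0$ be the event that the third round starts live.

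**Lemma 8.** *For every $\theta$,*
$$1_{G_0}\Big(\mathbb E\big[e^{\mathrm i\langle\theta,\xi_n\rangle}\,\big|\,Z\big]-e^{-\langle\theta,\Sigma_n\theta\rangle/2}\Big)\to0$$
*in probability. There is also a sequence $\delta_n\to0$ such that $\operatorname{dist}(\Sigma_n,\mathfrak S)\le\delta_n$ typically on $\Omega$.*

*Proof.* With $\hat X_i=e_{X_i}-p_i$ and the $q_i^\circ$ of the third round, write
$$T-n\varpi=\Big(\sum_ip_i\otimes e_{Y_i}-n\varpi\Big)+\sum_i\hat X_i\otimes q_i^\circ+\sum_i\hat X_i\otimes(e_{Y_i}-q_i^\circ).$$
The first two terms are $O(1)$, by steps 3 and 1 respectively.

Condition on the variable $Z'$ available after step 2. On $G_0$, the law of $X^n$ is then $n^{0.2}$-regular. The law of $Y^n$ has marginals $q_i^\circ$ and total correlation at most $n^{0.67}$. Proposition 1 thus applies to the third term. Since $Z$ is a function of $(Z',Y^n)$, this proves the first claim with $q_i^\circ$ in place of $q_i$ in $\Sigma_n$. The replacement is harmless: (1) and Pinsker's inequality give $\mathbb E\big[1_{G_0}\sum_i\|q_i-q_i^\circ\|^2\big]=O(n^{0.67})$.

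For the second claim, use (7), (8) and the estimates in the proof of Lemma 7. Typically on $\Omega$,
$$\varpi=\pi+o(1),\qquad\int d_1\,d\lambda_n\le R+o(1),\qquad\int d_2\,d\lambda_n\le\Gamma_0+o(1).$$
For simulation, the middle bound is automatic. Every weak limit of measures satisfying these bounds is supported on admissible pairs and belongs to $\Lambda$. The claim follows by compactness. ∎

We can now conclude. By Lemma 8, $\xi_n$ is tight on $G_0$. By (6), $a_n+\xi_n=(T-n\pi)/\sqrt n$ is tight on $\Omega$. Hence $a_n$ is tight on $\Omega$.

Fix $\eta>0$ and choose $a_{\max}$ so large that the event
$$G=G_0\cap\big\{nm\le n^{0.22},\ \operatorname{dist}(\Sigma_n,\mathfrak S)\le\delta_n,\ \|a_n\|\le a_{\max}\big\}$$
satisfies $\limsup\mathbb P(\Omega\setminus G)\le\eta$. This event is determined by $Z$.

Pass to a subsequence along which $\mathbb P(\Omega)$ tends to its upper limit and the law of $(a_n,\Sigma_n,\xi_n,1_\Omega)$ restricted to $G$ converges weakly. The limit is a subprobability law of $(a,\Sigma,\xi,1_\Omega)$ with the following properties.

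* We have $(a,\Sigma)\in\mathbb T\times\mathfrak S$. Given this pair, $\xi$ is centered Gaussian with covariance $\Sigma$, by Lemma 8.
* On $\Omega$, the law of $a+\xi$ is dominated by $\mathcal N$, by (6) and the central limit theorem.
* On $\Omega$, we have $c(a,\ell)+\langle\iota,\xi\rangle\le L$. Indeed $\tau\ge0$, and $n\psi(m)=o(\sqrt n)$ on $G$. So we may divide (9) by $\sqrt n$, pass to the limit for a countable dense set of subgradients, and apply (4).
* For coordination, the law of $a_X$ is dominated by that of $t_X$ under $\mathcal N$. This is because $(a_n)_X$ is exactly the centered and scaled type of the i.i.d. sequence $X^n$.

Add mass to complete the law of $(a,\Sigma)$ to a design. The law of $a+\xi$ on $\Omega$ is dominated both by $\mathcal N$ and by the measure $\nu$ of this design. Therefore $\limsup\mathbb P(\Omega)\le\Psi(\ell,L)+\eta$. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

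## V. Discussion

As a first illustration, suppose that $\mathcal S$ contains no $2\times2$ rectangle. This holds for the erasure example of [4]. In every admissible pair one distribution is a point mass, so $\xi=0$ and
$$\Psi(\ell,L)=\mathcal N\{t:c(t,\ell)\le L\}.$$
Where $\Gamma$ is differentiable, this is a normal approximation with dispersion $\operatorname{Var}_\pi j(X,Y)$.

As a second illustration, take the doubly symmetric binary source $\pi(x,y)=(1+\rho xy)/4$ on $\{\pm1\}^2$, with $0<\rho<1$. Define
$$r=\sqrt\rho,\quad\kappa=\operatorname{artanh}\rho,\quad\beta=\frac{\operatorname{artanh}r}{r},\quad\alpha=\beta-\kappa>0,\quad\sigma=\sqrt{1-\rho^2},\quad s=1-\rho,$$
$$V_0=\alpha^2(\sigma^2-s^2)+\kappa^2s^2,\qquad V_1=(\alpha\sigma+\beta s)^2.$$
Then $V_1-V_0=2\alpha\beta s(\sigma+s)>0$. A direct computation shows that $V_0$ is the variance of the information density between Wyner's optimal $V$ and $(X,Y)$. The soft-covering lemma with i.i.d. codewords therefore guarantees the limiting distance $\bar\Phi(L/\sqrt{V_0})$.

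**Proposition 2.** *For this source, simulation and coordination without common randomness have the same function $\Psi(L)$. It satisfies:*

*(a) $1-\Psi(L)<\bar\Phi(L/\sqrt{V_0})$ for every $L$;*

*(b) $1-\Psi(L)\ge\frac12\bar\Phi(L/\sqrt{V_0})$ for every $L$, provided that $\alpha\le\kappa$;*

*(c) $\log\Psi(L)\sim-L^2/(2V_1)$ as $L\to-\infty$.*

*In particular, there is no constant $V$ such that $L_\epsilon=\sqrt V\,\bar\Phi^{-1}(\epsilon)$ for all $\epsilon$.*

*Proof.* Describe $p$ and $q$ by their means $u$ and $v$, and write $H(u),H(v)$ for their entropies. Up to a constant,
$$d_2=\alpha uv-\big[H(u)+H(v)+\beta uv\big].$$
The bracket is maximized in the interior, where $u=\tanh\beta v$ and $v=\tanh\beta u$. These equations force $u=v\in\{0,\pm r\}$, and the origin is a saddle because $\beta>1$. So the maximizers are exactly $\pm(r,r)$. Their equal mixture gives $\pi$, and it is therefore the only element of $\Lambda$.

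This mixture has $I(X;V)<C_{\rm W}$, so $\gamma=0$ for coordination at $R=C_{\rm W}$ as well. For any subgradient, the function $g$ of Lemma 5 vanishes at $\pm(r,r)$ together with its gradient. These conditions determine $j$, so the only subgradient is $j(x,y)=\alpha xy$.

Under $\mathcal N$, the $xy$ coordinate has variance $\sigma^2$ and is independent of the two marginal coordinates. The noise acts only on the $xy$ coordinate, with variance $s^2$. A design can match the marginal coordinates exactly and independently. So (5) reduces to one dimension: $a$ is a real random variable, $\xi\sim N(0,s^2)$ is independent of it, the target is $N(0,\sigma^2)$, and the inequality in (5) reads
$$\alpha a-\kappa\xi=\alpha(a+\xi)-\beta\xi\le L.\tag{10}$$

(a) The design $a\sim N(0,\sigma^2-s^2)$ has overlap $1-\bar\Phi(L/\sqrt{V_0})$. Its density $\nu$ is everywhere strictly below the target density $\phi$. The probability of (10) given $a$ decreases continuously from 1 to 0. Move a small mass $h$ from the region where it is at most $1/3$ to the point where it equals $2/3$. We lose at most $h/3$. The new mass contributes a density $hk$ with $\int k=2/3$, so we gain $\int\min\{hk,\phi-\nu\}=h(2/3-o(1))$. For small $h$ the overlap increases.

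(b) Suppose that a design has overlap $1-\epsilon$. Then (10) fails with probability at most $\epsilon$, and the law of $a+\xi$ is within $\epsilon$ of the target. If $\alpha\le\kappa$, then $\alpha a-\kappa\xi$ has the law of $\alpha(a+\xi)$ plus an independent centered Gaussian of variance $(\kappa^2-\alpha^2)s^2$. So (10) fails with probability at least $\bar\Phi(L/\sqrt{V_0})-\epsilon$.

(c) Write $L=-z\sqrt{V_1}$ with $z>0$. Inequality (10) requires $a+\xi\le-z\sigma$ or $\xi\ge zs$, so $\Psi(L)\le2\bar\Phi(z)$. Conversely, take $a=-z(\sigma+s)$. For $\xi\in[zs,zs+1]$, inequality (10) holds and both densities are $\exp(-z^2/2-O(z))$.

Finally, a normal approximation would need $V=V_1$ by (c), and $V\le V_0$ by (a). ∎

When $\alpha\le\kappa$, the ratio $L_\epsilon/\bar\Phi^{-1}(\epsilon)$ thus tends to $\sqrt{V_0}$ as $\epsilon\to0$ and to $\sqrt{V_1}$ as $\epsilon\to1$. For crossover probability $0.1$, these limits are about $0.365$ and $0.632$ nats.

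Three questions remain. We have no closed form for $\Psi$ in the binary symmetric case. Theorem 1 excludes the endpoint $R=I(X;Y)$ of the coordination tradeoff, where the derivative (4) need not be finite. Finally, the codes of Section IV-C are random, and we do not know whether codes of low complexity can attain the same second-order term.
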